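\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\df}{\coloneqq}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\D}{\mathrm{d}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\tExp}{\widetilde{\mathbb{E}}}
\newcommand{\tProb}{\widetilde{\mathbb{P}}}
\newcommand{\Lg}{\mathcal{L}}
\newcommand{\tLg}{\widetilde{\mathcal{L}}}
\newcommand{\Sob}{\mathcal{W}}
\newcommand{\Sobl}{\mathcal{W}_{\mathrm{loc}}}
\newcommand{\lamstr}{\lambda^{*}}
\newcommand{\hit}{\breve{\tau}}
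\newcommand{\Co}{C_{\mathrm{o}}^{+}(\Rd)}
\newcommand{\Cc}{C_{\mathrm{c}}^{+}(\Rd)}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\title{Strict monotonicity of principal eigenvalues in $\Rd$\\
and ergodicity of the ground state diffusion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Arapostathis, Biswas and Saha proved that the ground state diffusion of an
elliptic operator $a^{ij}\partial_{ij}+b^i\partial_i+f$ on $\Rd$ is recurrent
exactly when every local increase of $f$ raises the principal eigenvalue, and is
exponentially ergodic exactly when some local decrease of $f$ lowers it.
We give a short proof of their theorem, including the uniqueness and the
stochastic representation of the ground state, under the original hypotheses.
After dividing by the ground state, the three substantial implications become
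special cases of one lemma. In that lemma a limit of Dirichlet eigenfunctions is
shown to attain its maximum, and hence to be constant.
\end{abstract}

\tableofcontents

\section{Introduction}\label{S1}

This paper concerns positive eigenfunctions on $\Rd$ of the operator
\begin{equation*}
\Lg^f\;=\;\Lg+f\,,\qquad \Lg\;=\;a^{ij}\partial_{ij}+b^i\partial_i\,,
\end{equation*}
where $b$ and $f$ are only measurable and locally bounded, and $\Lg$ generates
the non-degenerate diffusion
\begin{equation}\label{E-sde}
\D X_t\;=\;b(X_t)\,\D t+\sigma(X_t)\,\D W_t\,,\qquad
a=\tfrac12\,\sigma\sigma^{\mathsf T}\,.
\end{equation}
The principal eigenvalue $\lamstr(f)$ is the limit of the Dirichlet principal
eigenvalues on large balls. Each of these is strictly increasing in $f$, but the
limit need not be. Arapostathis, Biswas and Saha \cite[Theorem~2.1]{ABS} showed
that strictness is decided by the \emph{ground state process}, which is obtained
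by adding $2a\nabla\log\Psi^*$ to the drift, with $\Psi^*$ a principal
eigenfunction. Recurrence of this process corresponds to strictness under
increases of $f$, and exponential ergodicity to strictness under decreases.
Their result is Theorem~\ref{T2.1} below.

For more regular coefficients, the statement on recurrence belongs to criticality
theory; see Pinsky \cite[Chapter~4]{Pinsky} and Pinchover \cite{Pinchover}.
Related results for Bellman equations with smooth data are due to Kaise and Sheu
\cite{KS} and Ichihara \cite{Ichihara}. Berestycki and Rossi
\cite[Theorem~8.5]{BR} show that a gap between $\lamstr(f)$ and the principal
eigenvalues of exterior domains forces minimal growth of the ground state.
For countable nonnegative matrices, Swart \cite{Swart} proves the analogues of
both equivalences using excursions from a single state, a tool which is not
available for diffusions when $d\ge2$. Later developments can be found in
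\cite{ABG} and in the survey \cite{BB}.

We know of two earlier treatments of both equivalences with measurable
coefficients. The proof in \cite{ABS} runs through Lemmas~2.2--2.7 and
Theorems~2.2--2.3 of that paper, and draws on several results of \cite{AB}.
For recurrence it uses the Green measure, a double limit of resolvent equations,
and a Harnack inequality for a class of supersolutions. For exponential ergodicity
it first obtains two stochastic representations of $\Psi^*$, then rules out
explosion, and then bounds a Lyapunov function away from zero. The second
treatment, by Arapostathis, Biswas and Pradhan \cite[Theorems~1.4--1.6]{ABP},
covers cooperative systems. It replaces non-explosion, recurrence and exponential
ergodicity by analytic notions, defined through bounded solutions, exterior
Dirichlet problems and Lyapunov functions. The relations among these notions are
developed first \cite[Theorem~1.1]{ABP}, and to recover Theorem~\ref{T2.1} one
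must translate them back into hitting times.

The proof given here is more direct. We divide by $\Psi^*$ at the outset, so that
the ground state becomes the constant $1$. We then add a perturbation $g/n$ to the
potential, and let $u$ be a limit of the resulting Dirichlet eigenfunctions.
This function is subharmonic for the ground state process, and for a suitable
compact set $K$ it satisfies
\begin{equation*}
u(x)\;\le\;\Bigl(\max_K u\Bigr)\,\tProb_x(\text{the process hits }K)\,.
\end{equation*}
We use this inequality twice. First, it shows that $u$ attains its maximum, so
that $u$ is constant. Then it shows that the probability equals $1$. This is
Lemma~\ref{L2.2}. A compactly supported $g$ yields the criterion for recurrence,
and a constant $g$ yields both directions of the criterion for exponential
ergodicity. No Green measure, resolvent equation or exterior problem appears.
We need no global lower bound on a Lyapunov function, and no prior knowledge that
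the process does not explode. The stochastic representation of $\Psi^*$ comes
out as a consequence and plays no part in the equivalences.

The separate ingredients are known. The ground state transform and the Liouville
argument in Lemma~\ref{L2.1} are classical \cite{Pinsky}. Passing to the limit in
the Feynman--Kac formula for Dirichlet eigenfunctions is done in
\cite[Lemma~2.10]{AB} and \cite[Lemma~2.2]{ABS}, and approximation through
vanishing positive perturbations is a familiar device in criticality theory.
The proof of \cite[Theorem~3.1]{ABS} shows that a limit of Dirichlet
eigenfunctions attains its maximum, for a diffusion already assumed to be
exponentially ergodic. The quotient $V$ in the proof of Theorem~\ref{T2.3} comes
from \cite[Lemma~2.5]{ABS}, and Lemma~\ref{L2.3} is a stopped form of the change
of measure in \cite[Lemma~2.3]{ABS}. Our contribution is Lemma~\ref{L2.2}, and the
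reduction of the three implications to it. We invoke no result of
\cite{ABS,AB,ABP} or of criticality theory. What we take from the literature is
listed in Section~\ref{S2.1}.

Sections~\ref{S1.1} and~\ref{S1.2} fix the hypotheses and the notation.
The theorem is stated in Section~\ref{S2.2} and proved in Section~\ref{S2.3}.

\subsection{Assumptions on the model}\label{S1.1}

We work throughout under the hypotheses of \cite{ABS}.
\begin{itemize}
\item[(A1)] $\sigma\colon\Rd\to\mathbb{R}^{d\times d}$ is locally Lipschitz, and
$b\colon\Rd\to\Rd$ is Borel and locally bounded.
\item[(A2)] $\langle b(x),x\rangle^++\norm{\sigma(x)}^2\le C_0(1+\abs{x}^2)$ on
$\Rd$ for some constant $C_0$.
\item[(A3)] The matrix $a$ is uniformly positive definite on every ball.
\end{itemize}
A \emph{potential} is a locally bounded Borel function which is bounded below.

\subsection{Notation}\label{S1.2}

We write $B_r$ for the open ball of radius $r$ about the origin. For the diffusion
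under consideration, $\tau_r$ is the exit time from $B_r$, and
$\tau_\infty\df\lim_{r\to\infty}\tau_r$ is the explosion time. The hitting time
$\hit(A)$ is the infimum of the times $t\in[0,\tau_\infty)$ at which the process
is in $A$, with $\inf\varnothing=\infty$, and $\hit_r\df\hit(B_r)$. Thus
$\{\hit(A)<\tau_r\}$ increases to $\{\hit(A)<\infty\}$ as $r\to\infty$, whether or
not the process explodes.

Let $\Sob(B_r)\df\bigcap_{p<\infty}W^{2,p}(B_r)$ and
$\Sobl\df\bigcap_{p<\infty}W^{2,p}_{\mathrm{loc}}(\Rd)$. These are algebras of
$C^1$ functions on $\bar B_r$ and $\Rd$, respectively. Differential equations and
inequalities are understood a.e. A function is \emph{non-trivial} if it is not
a.e.\ zero. The non-trivial, nonnegative, continuous functions that vanish at
infinity form the class $\Co$, and those with compact support form $\Cc$.
All functions are Borel.

\section{General results}\label{S2}

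\subsection{Dirichlet eigenvalues and classical tools}\label{S2.1}

Besides Girsanov's theorem we use the four facts below. In (F3) and (F4),
$\mathcal{A}=a^{ij}\partial_{ij}+\tilde b^i\partial_i$, where $\tilde b$ is any
locally bounded drift.

\begin{itemize}
\item[(F1)] \emph{Dirichlet eigenvalues} \cite{BNV,QS}.
For each potential $q$ and $r>0$ there is a unique number $\hat\lambda_r(q)$ for
which $\Lg^q\Phi=\hat\lambda_r(q)\Phi$ has a solution $\Phi\in\Sob(B_r)$ that is
positive in $B_r$ and zero on $\partial B_r$. It is nondecreasing in $r$ and
in $q$.

\item[(F2)] \emph{Harnack compactness.}
Let $q_n,q$ be potentials with $\norm{q_n-q}_\infty\to0$, and let $r_n\to\infty$.
Suppose that $\Phi_n\in\Sob(B_{r_n})$ is a positive solution of
$\Lg^{q_n}\Phi_n=0$ in $B_{r_n}$ with $\Phi_n(0)=1$. Then a subsequence converges
locally uniformly to a positive solution $\Phi\in\Sobl$ of $\Lg^q\Phi=0$.
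(On each ball, Harnack's inequality bounds $\Phi_n$ above and below, and the
interior estimate bounds it in $W^{2,p}$, so one can pass to a weak limit
\cite[Corollary~8.21 and Theorem~9.11]{GT}.)

\item[(F3)] \emph{Strong maximum principle} \cite[Theorem~9.6]{GT}.
If $u\in\Sobl$ satisfies $\mathcal{A}u\ge0$ and attains its maximum over $\Rd$,
then $u$ is constant.

\item[(F4)] \emph{The diffusion generated by $\mathcal{A}$.}
Equation \eqref{E-sde} with drift $\tilde b$ has a strong solution up to
$\tau_\infty$, which is unique pathwise and in law \cite{GK}. It is strong Markov,
and each $\tau_r$ is a.s.\ finite. It\^o's formula holds up to time $\tau_r$ for
functions in $\Sob(B_r)$ \cite[p.~122]{Krylov}.
\end{itemize}

\begin{definition}
The \emph{principal eigenvalue} of $\Lg^q$ is
$\lamstr(q)\df\lim_{r\to\infty}\hat\lambda_r(q)$. An \emph{eigenpair} of $\Lg^q$
is a pair $(\Psi,\lambda)\in\Sobl\times\mathbb{R}$ with $\Psi>0$, $\Psi(0)=1$ and
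$\Lg^q\Psi=\lambda\Psi$. If $\lambda=\lamstr(q)$, then $\Psi$ is a \emph{ground
state}. The principal eigenvalue is \emph{simple} if there is only one ground
state.
\end{definition}

From now on $f$ is fixed and satisfies the following.
\begin{itemize}
\item[\textbf{(H1)}] $f$ is a potential with $\lamstr(f)<\infty$.
\end{itemize}
By (F1), $\lamstr$ is nondecreasing and $\lamstr(q+c)=\lamstr(q)+c$ for constants
$c$. Hence $\lamstr(f+h)$ is finite for every bounded $h$. Applying (F2) to the
Dirichlet eigenfunctions shows that $\Lg^{f+h}$ has a ground state.

\subsection{Summary of results}\label{S2.2}

The \emph{twisted process} of an eigenpair $(\Psi,\lambda)$ of $\Lg^f$ is the
solution, up to explosion, of
\begin{equation}\label{E-twisted}
\D Y_t\;=\;\bigl(b+2a\nabla\psi\bigr)(Y_t)\,\D t+\sigma(Y_t)\,\D W_t\,,
\qquad\psi\df\log\Psi\,.
\end{equation}
We use $\tProb_x$, $\tExp_x$ for $Y$, and $\Prob_x$, $\Exp_x$ for $X$. When $\Psi$
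is a ground state $\Psi^*$, we call $Y$ a \emph{ground state process}.

\begin{definition}
A compact set $K$ is \emph{recurrent} for $Y$ if $\tProb_x(\hit(K)<\infty)=1$ for
all $x$. The process is \emph{recurrent} if every closed ball of positive radius
is recurrent, or equivalently if every bounded domain is hit a.s.\ from every
point. Otherwise it is \emph{transient}. It is \emph{exponentially ergodic} if
there are a compact set $K$ and $\delta>0$ with
$\tExp_x\bigl[\E^{\delta\hit(K)}\bigr]<\infty$ for all $x\notin K$.
\end{definition}

These notions for the process are those of \cite{ABS}, as are the next two
properties.
\begin{itemize}
\item[\textbf{(P1)}] \emph{Strict monotonicity at $f$:}\quad
$\lamstr(f-h)<\lamstr(f)$ for at least one $h\in\Co$.
\item[\textbf{(P2)}] \emph{Strict monotonicity at $f$ on the right:}\quad
$\lamstr(f+h)>\lamstr(f)$ for every $h\in\Co$.
\end{itemize}

\begin{theorem}[{\cite[Theorem~2.1]{ABS}}]\label{T2.1}
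Assume \textup{(A1)--(A3)} and \textup{(H1)}. Let $\Psi^*$ be any ground state of
$\Lg^f$, and let $Y^*$ be its twisted process.
\begin{enumerate}[(a)]
\item $Y^*$ is recurrent if and only if \textup{(P2)} holds. In that case
$\lamstr(f)$ is simple, and
\begin{equation}\label{E-rep}
\Psi^*(x)\;=\;\Exp_x\Bigl[\E^{\int_0^{\hit_r}[f(X_s)-\lamstr(f)]\,\D s}\,
\Psi^*(X_{\hit_r})\,\Ind_{\{\hit_r<\infty\}}\Bigr]
\qquad\text{whenever }\abs{x}>r>0\,.
\end{equation}
\item $Y^*$ is exponentially ergodic if and only if \textup{(P1)} holds.
\item The twisted process of every eigenpair $(\Psi,\lambda)$ of $\Lg^f$ with
$\lambda>\lamstr(f)$ is transient.
\end{enumerate}
\end{theorem}

\begin{proof}
Theorem~\ref{T2.2} and Lemma~\ref{L2.3} below give (a), and Theorem~\ref{T2.3}
gives (b). If the process in (c) were recurrent, then Lemma~\ref{L2.1} with $h=0$
and $(\Phi,\mu)=(\Psi^*,\lamstr(f))$ would give $\lambda=\lamstr(f)$.
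\end{proof}

\subsection{Proof of Theorem~\ref{T2.1} and other results}\label{S2.3}

Let $(\Psi,\lambda)$ be an eigenpair of $\Lg^f$, with twisted process $Y$. By the
product rule, the generator $\tLg u=\Lg u+2\langle a\nabla\psi,\nabla u\rangle$ of
$Y$ equals $\Psi^{-1}(\Lg^f-\lambda)(\Psi u)$. So, for a bounded function $q$ and
a constant $\mu$,
\begin{equation}\label{E-quot}
\Lg^{f+q}\Phi\,=\,\mu\Phi\quad\Longrightarrow\quad
\tLg u\,=\,(\mu-\lambda-q)\,u\quad\text{for }u=\Phi/\Psi\,.
\end{equation}

Next, let $K$ be compact, $\hit=\hit(K)$, and $x\in B_r$. For a bounded $g\ge0$
put
\begin{equation*}
G_t\;\df\;\E^{\int_0^t g(Y_s)\,\D s}\,.
\end{equation*}
Let $u\in\Sob(B_r)$ be nonnegative. Apply It\^o's formula to $G_tu(Y_t)$ up to
time $t\wedge\hit\wedge\tau_r$, and let $t\to\infty$. Fatou's lemma gives the
first inequality below. Dominated convergence gives the second, since $u$ is
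bounded and $G$ is nondecreasing.
\begin{align}
u(x)&\;\ge\;\tExp_x\bigl[G_{\hit\wedge\tau_r}\,u(Y_{\hit\wedge\tau_r})\bigr]
&&\text{if }\tLg u+gu\le0\text{ in }B_r\setminus K\,,\label{E-super}\\
u(x)&\;\le\;\tExp_x\bigl[G_{\hit\wedge\tau_r}\,u(Y_{\hit\wedge\tau_r})\bigr]
&&\text{if }\tLg u+gu\ge0\text{ in }B_r\setminus K
\text{ and }\tExp_x[G_{\hit\wedge\tau_r}]<\infty\,.\label{E-sub}
\end{align}

We begin with the classical Liouville argument.

\begin{lemma}\label{L2.1}
Suppose that some compact set $K$ is recurrent for $Y$. Let $h\ge0$ be bounded,
and let $(\Phi,\mu)$ be an eigenpair of $\Lg^{f+h}$ with $\mu\le\lambda$. Then
$\Phi=\Psi$, $\mu=\lambda$, and $h=0$ a.e.
\end{lemma}

\begin{proof}
By \eqref{E-quot}, $u=\Phi/\Psi$ satisfies $\tLg u=(\mu-\lambda-h)u\le0$. Taking
$g=0$ in \eqref{E-super} we get $u(x)\ge(\min_Ku)\,\tProb_x(\hit<\tau_r)$, and
letting $r\to\infty$ we get $u(x)\ge\min_Ku$ for all $x$. By (F3) applied to
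$-u$, we have $u\equiv u(0)=1$. Hence $(\lambda-\mu)+h=0$ a.e., and both terms
are nonnegative.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{L2.2}
Suppose that $\lambda=\lamstr(f)$. Let $K$ be a nonempty compact set, and let
$g,h\ge0$ be bounded functions such that
\begin{gather}
\lamstr(f-h+\varepsilon g)\;>\;\lamstr(f)\qquad\forall\,\varepsilon>0\,,
\label{EL2.2A}\\
\tExp_x\bigl[G_{\hit\wedge\tau_r}\bigr]<\infty\quad\text{and}\quad
\tExp_x\bigl[G_{\hit}\,\Ind_{\{\hit<\infty\}}\bigr]<\infty
\qquad\forall\,x\in\Rd,\ \forall\,r>\abs{x}\,.\label{EL2.2B}
\end{gather}
Then $h=0$ a.e., and $K$ is recurrent for $Y$.
\end{lemma}

\begin{proof}
By \eqref{EL2.2A} we can choose $r_n\ge n$ so that
$\mu_n\df\hat\lambda_{r_n}(f-h+g/n)>\lambda$. By monotonicity
$\mu_n\le\lambda+\norm{g}_\infty/n$, so $\mu_n\to\lambda$. Let $\Phi_n$ be the
corresponding Dirichlet eigenfunction with $\Phi_n(0)=1$, and put
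$u_n\df\Phi_n/\Psi$. By (F2), along a subsequence $u_n$ converges locally
uniformly to $u=\Phi/\Psi$, where $(\Phi,\lambda)$ is an eigenpair of
$\Lg^{f-h}$. From \eqref{E-quot},
\begin{equation*}
\tLg u_n+\tfrac{g}{n}\,u_n\,=\,(\mu_n-\lambda+h)\,u_n\,\ge\,0
\quad\text{in }B_{r_n}\,,\qquad
\tLg u\,=\,hu\,\ge\,0\quad\text{in }\Rd\,.
\end{equation*}
Fix $x$, and let $n$ be so large that $K\cup\{x\}\subset B_{r_n}$. Since
$G^{1/n}\le G$, the first bound in \eqref{EL2.2B} allows us to apply
\eqref{E-sub} to $u_n$, with $g/n$ in place of $g$. As $u_n=0$ on
$\partial B_{r_n}$, this gives
\begin{equation*}
u_n(x)\;\le\;\Bigl(\max_Ku_n\Bigr)\,
\tExp_x\Bigl[G_{\hit}^{1/n}\,\Ind_{\{\hit<\infty\}}\Bigr]\,.
\end{equation*}
Let $n\to\infty$. By the second bound in \eqref{EL2.2B} and dominated convergence,
\begin{equation}\label{EL2.2C}
u(x)\;\le\;\Bigl(\max_Ku\Bigr)\,\tProb_x(\hit<\infty)\qquad\forall\,x\in\Rd\,.
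\end{equation}
Thus $u$ attains its maximum over $\Rd$, and $u\equiv1$ by (F3). Now $\tLg u=hu$
gives $h=0$ a.e., and \eqref{EL2.2C} gives $\tProb_x(\hit<\infty)=1$.
\end{proof}

We first use Lemma~\ref{L2.2} with a compactly supported $g$. Note that (P2) lies
between (iii) and (iv) in the next statement.

\begin{theorem}\label{T2.2}
For a ground state process $Y$ the following are equivalent, and they imply that
$\lamstr(f)$ is simple.
\begin{enumerate}[(i)]
\item $Y$ is recurrent.
\item Some compact set is recurrent for $Y$.
\item $\lamstr(f+h)>\lamstr(f)$ for every non-trivial bounded $h\ge0$.
\item $\lamstr(f+h)>\lamstr(f)$ for every $h\in\Cc$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (i)$\,\Rightarrow\,$(ii) and (iii)$\,\Rightarrow\,$(iv) are
trivial.

Assume (ii). If $h\ge0$ is bounded and $\lamstr(f+h)\le\lamstr(f)$, then
Lemma~\ref{L2.1} applies to every ground state $\Phi$ of $\Lg^{f+h}$, and gives
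$h=0$ a.e.\ and $\Phi=\Psi$. This proves (iii), and the case $h=0$ proves
simplicity.

Assume (iv). Given a closed ball $K$, take $h=0$ and any $g\in\Cc$ supported in
$K$. Then \eqref{EL2.2A} holds by (iv), and \eqref{EL2.2B} holds because $G=1$
until $K$ is hit. By Lemma~\ref{L2.2}, $K$ is recurrent. This proves (i).
\end{proof}

We now use Lemma~\ref{L2.2} with $g$ equal to a constant $\delta>0$. Then
$G_t=\E^{\delta t}$, and \eqref{EL2.2A} holds whenever $\lamstr(f-h)=\lamstr(f)$,
because its left-hand side is then $\lamstr(f)+\varepsilon\delta$.

\begin{theorem}\label{T2.3}
For a ground state process $Y$ the following are equivalent.
\begin{enumerate}[(i)]
\item $Y$ is exponentially ergodic.
\item $\lamstr(f-h)<\lamstr(f)$ for every non-trivial bounded $h\ge0$.
\item Property \textup{(P1)} holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (i), so that $\tExp_x\bigl[\E^{\delta\hit(K)}\bigr]<\infty$ for all $x$.
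Then \eqref{EL2.2B} holds with $g=\delta$. If $h\ge0$ is bounded and
$\lamstr(f-h)=\lamstr(f)$, then Lemma~\ref{L2.2} gives $h=0$ a.e. This proves
(ii), which trivially implies (iii).

Assume (iii), say $2\delta\df\lamstr(f)-\lamstr(f-h_0)>0$ with $h_0\in\Co$. Choose
a closed ball $K$ outside which $h_0\le\delta$. Let $\Phi$ be a ground state of
$\Lg^{f-h_0}$, and put $V\df\Phi/\Psi$. By \eqref{E-quot} we have
$\tLg V=(h_0-2\delta)V\le-\delta V$ outside $K$, so \eqref{E-super} gives
\begin{equation*}
\tExp_x\bigl[\E^{\delta(\hit\wedge\tau_r)}\,V(Y_{\hit\wedge\tau_r})\bigr]
\;\le\;V(x)\qquad\forall\,r>\abs{x}\,.
\end{equation*}
Since $V$ is positive and continuous, it follows that
\begin{equation}\label{ET2.3A}
\tExp_x\bigl[\E^{\delta(\hit\wedge\tau_r)}\bigr]\;\le\;
\frac{V(x)}{\min_{\bar B_r}V}\,,\qquad
\tExp_x\bigl[\E^{\delta\hit}\,\Ind_{\{\hit<\infty\}}\bigr]\;\le\;
\frac{V(x)}{\min_KV}\,,
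\end{equation}
where for the second bound we restrict to $\{\hit<\tau_r\}$ and let $r\to\infty$.
Thus Lemma~\ref{L2.2} applies with $g=\delta$ and $h=0$, and shows that
$\hit<\infty$ a.s. The indicator in \eqref{ET2.3A} can therefore be dropped, which
proves (i).
\end{proof}

It remains to establish \eqref{E-rep}. For a recurrent ground state process the
probability in the next lemma equals $1$, and the identity reduces to
\eqref{E-rep}.

\begin{lemma}\label{L2.3}
For every eigenpair $(\Psi,\lambda)$ of $\Lg^f$ and $\abs{x}>r>0$,
\begin{equation*}
\Psi(x)\,\tProb_x(\hit_r<\infty)\;=\;
\Exp_x\Bigl[\E^{\int_0^{\hit_r}[f(X_s)-\lambda]\,\D s}\,\Psi(X_{\hit_r})\,
\Ind_{\{\hit_r<\infty\}}\Bigr]\,.
\end{equation*}
\end{lemma}

\begin{proof}
Put $M_t\df\E^{\int_0^t[f(X_s)-\lambda]\,\D s}\,\Psi(X_t)/\Psi(x)$, and
$T_n\df n\wedge\tau_n$ for $n>\abs{x}$. By It\^o's formula,
$\D M_t=M_t\,\langle\sigma^{\mathsf T}\nabla\psi(X_t),\D W_t\rangle$. So $M$
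stopped at $T_n$ is a bounded exponential martingale. By Girsanov's theorem, under
the measure $M_{T_n}\,\D\Prob_x$ the process $X$ solves \eqref{E-twisted} up to
time $T_n$. Uniqueness in law and optional stopping give
\begin{equation*}
\tProb_x(\hit_r<T_n)\;=\;\Exp_x\bigl[M_{T_n}\Ind_{\{\hit_r<T_n\}}\bigr]
\;=\;\Exp_x\bigl[M_{\hit_r}\Ind_{\{\hit_r<T_n\}}\bigr]\,.
\end{equation*}
Now let $n\to\infty$, using monotone convergence.
\end{proof}

This completes the proof of Theorem~\ref{T2.1}. The two remarks below are not
needed for it.

\begin{remark}
An exponentially ergodic ground state process satisfies
Theorem~\ref{T2.2}\,(ii). Hence (P1) implies (P2), recurrence, and uniqueness of
the ground state. Non-explosion also follows after the fact. By the strong Markov
property, a recurrent $Y$ alternates infinitely often between two disjoint closed
balls before time $\tau_\infty$. If $\chi\in C_{\mathrm c}^\infty(\Rd)$ equals $1$
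on one ball and $0$ on the other, then $\chi(Y_t)$ has no limit as
$t\uparrow\tau_\infty$. But $\chi(Y_t)$ is an It\^o process with bounded
coefficients, so the limit exists a.s.\ on $\{\tau_\infty<\infty\}$. Thus
$\tau_\infty=\infty$ a.s.
\end{remark}

\begin{remark}
Suppose that $\lamstr(f+\varepsilon g)>\lamstr(f)$ for all $\varepsilon>0$ and a
single bounded $g\ge0$ with compact support. Then Lemma~\ref{L2.2} shows that the
support of $g$ is recurrent, and (P2) follows from Theorem~\ref{T2.2}. This is
\cite[Corollary~2.4]{ABS}, whose original proof uses a ratio ergodic theorem.
\end{remark}

\end{document}
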